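\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Sharp Agmon estimates on graphs]
{Sharp Agmon estimates on graphs and their converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We characterize the weights for which an Agmon estimate holds for a
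Schr\"odinger operator on a weighted graph, prove the estimate at its endpoint
with the optimal constant, and derive explicit Agmon metrics with sharp rates.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Agmon's method \cite{Ag82} turns a lower bound on a quadratic form into decay of
solutions. Keller and Pogorzelski \cite{KP} carried it over to weighted graphs.
Their main theorem concerns a locally finite graph, a Hardy weight $w$ outside of
a finite set and a function $g$ with
\begin{equation}\label{e:eik}
|\nabla g^{1/2}|^2\le\gamma gw,\qquad \gamma<1 .
\end{equation}
It states that approximable solutions belong to $\ell^2(X,gwm)$. In this paper we
replace \eqref{e:eik} by a condition which is necessary and sufficient. We also
treat the endpoint, which includes $\gamma=1$, allow the solutions to grow, and
do not require local finiteness.\smallskip

The closest endpoint result on graphs is due to Hua and Lu \cite{HL}, who follow
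work of Li and Wang on manifolds \cite{LW01}, see also \cite{LW06}. They consider
constant Hardy weights and intrinsic metrics with finite balls and bounded jumps.
Their rate is sharp for the normalized Laplacian, and we improve it for general
intrinsic metrics. On finite graphs, explicit Agmon distances were given by
Filoche, Mayboroda and Tao \cite{FMT} and by Steinerberger \cite{St}, see also
\cite{Hu}. We compare the exponents in Section~\ref{s:appl}.\smallskip

Several of our tools are known. Conjugation by exponential weights goes back to
\cite{CT,Ag82}, and the resulting hyperbolic cosine is familiar in the discrete
setting \cite{Da,KR}. The geometric mean of two supersolutions is the basis of
the optimal Hardy weights of \cite{DFP,KPP18}. It leads to Rellich inequalities
in \cite{DFP,KPP21} and is applied to Green potentials in \cite{DKP}. Comparison
with minimal positive solutions is a classical route to decay estimates
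\cite{Ag85}.\smallskip

We first state two special cases. Consider an infinite, connected, locally finite
combinatorial graph on $X$ with Laplacian
$\Delta f(x)=\sum_{y\sim x}(f(x)-f(y))$. Let $\Delta+q$ be bounded from below on
the finitely supported functions and let $H$ be its Friedrichs extension. Fix
$\lambda\in\R$, a finite set $K\ne\emptyset$ and $w\ge0$ such that
$\langle(H-\lambda)\ph,\ph\rangle\ge\langle w\ph,\ph\rangle$ for all $\ph$ with
finite support in $X\setminus K$. With $\kappa=\deg+q-\lambda$, give an edge in
$X\setminus K$ the length
\[
\ell(x,y)=\arcosh\sqrt{\frac{\kappa(x)\,\kappa(y)}
{(\kappa-w)(x)\,(\kappa-w)(y)}}\,,
\]
give all other edges length zero, and let $\rho$ be the path distance to $K$.

\begin{theorem}\label{t:intro1}
Let $(\Delta+q)u=\lambda u$ on $X\setminus K$. If $u$ is in the form domain of
$H$ or in $\ell^2(X,|\kappa|e^{-2\rho})$, then there is $C$ such that
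\[
\sum_{\{\rho\ge R\}}u^2w\le Ce^{-2R},\qquad R\ge0 .
\]
In particular, $u^2w\le Ce^{-2\rho}$.
\end{theorem}

Neither a degree bound nor completeness is assumed, and nothing is lost in the
exponent. For potentials on $\Z$ such as $|x|$ or $x^2$, the theorem gives the
decay of the ground state up to a constant factor, see Example~\ref{ex:growing}.

The second result says that Agmon's method is exact. For $\theta:X\to\R$ and
finitely supported $\ph$, write
$h_\theta(\ph)=\langle(H-\lambda)e^{-\theta}\ph,e^{\theta}\ph\rangle$.

\begin{theorem}\label{t:intro2}
Let $\lambda$ be strictly below the spectrum of $H$ and let $G$ be the kernel of
$(H-\lambda)^{-1}$.
\begin{itemize}
\item[(a)] Let $\nu\ge0$ and $o\in X$. Then $G(\cdot,o)\in\ell^2(X,\nu)$ if and
only if there is $\theta$ such that $h_\theta(\ph)\ge\sum_X\nu e^{-2\theta}\ph^2$
for all finitely supported $\ph$ vanishing on some fixed finite set.
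\item[(b)] For all $x,y\in X$,
\[
\frac{G(x,y)}{\sqrt{G(x,x)G(y,y)}}
=\min_{\theta\,:\,h_\theta\ge0}\ \frac1{\cosh(\theta(x)-\theta(y))}\,.
\]
\end{itemize}
\end{theorem}

Section~\ref{s:setup} fixes the setting and collects the tools. In
Section~\ref{s:temp} we introduce tempered functions, which include both classes
of solutions considered in \cite{KP}, and prove a comparison principle for them.
Section~\ref{s:main} contains the main results. These are a Rellich inequality
with its converse, Theorem~\ref{t:rellich}, the endpoint estimate,
Theorem~\ref{t:end}, the Agmon estimate with its converse, Theorem~\ref{t:main},
and the exactness of the endpoint estimate, Theorem~\ref{t:exact}. In
Section~\ref{s:appl} we deduce explicit estimates.

\section{Set up and Toolbox}\label{s:setup}

\subsection{Graphs, operators and twisted forms}
Let $X$ be countably infinite, $m:X\to(0,\infty)$ and $q:X\to\R$. Let
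$b:X\times X\to[0,\infty)$ be symmetric with $b(x,x)=0$ and
$\sum_yb(x,y)<\infty$ for all $x$. We write $x\sim y$ if $b(x,y)>0$. The graph is
always assumed to be connected. It is locally finite only where we say so.

By $C_c(\Omega)$ we denote the real functions with finite support in
$\Omega\subseteq X$. Put $\langle f,g\rangle=\sum_Xfgm$ and
$\nabla_{xy}f=f(x)-f(y)$. On the space $\cF$ of functions with
$\sum_yb(x,y)|u(y)|<\infty$ for all $x$, define
\[
\cH u(x)=\kappa(x)u(x)-\frac1{m(x)}\sum_{y}b(x,y)u(y),\qquad
\kappa=\frac1m\sum_yb(\cdot,y)+q .
\]
A spectral parameter is absorbed in $q$. Checking each vertex gives Kato's
inequalities: for $u\in\cF$ and $f\ge0$,
\begin{equation}\label{e:kato}
\cH|u|\le|\cH u|,\qquad\text{and}\qquad \cH u\le f\ \Longrightarrow\ \cH u_+\le f .
\end{equation}

For $\ph,\psi\in C_c(X)$, let $h(\ph,\psi)=\langle\cH\ph,\psi\rangle$ and
$h(\ph)=h(\ph,\ph)$. If $h$ is bounded from below on $\ell^2(X,m)$, then it is
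closable, and the operator $H$ of its closure is a restriction of $\cH$, see
\cite{Sch} and \cite[Section~1.1]{KP}. The domain of the closure is denoted by
$D(h)$.

A function $W$ also stands for the form $W(\ph)=\sum_XW\ph^2m$. Form inequalities
are understood on $C_c(X)$ unless another space is named. A \emph{Hardy weight}
is a function $w\ge0$ with $h\ge w$, and $h$ is \emph{subcritical} if it has a
Hardy weight $w\neq0$. For $\theta:X\to\R$, the \emph{twisted form} is
\[
h_\theta(\ph)=h(e^{-\theta}\ph,e^{\theta}\ph)
=\sum_X\kappa\ph^2m-\sum_{x,y}b(x,y)\cosh(\nabla_{xy}\theta)\ph(x)\ph(y).
\]

\begin{defi}
We say that $h_\theta\ge W$ \emph{at infinity} if $h_\theta+\chi\ge W$ for some
$0\le\chi\in C_c(X)$. We call $\theta$ an \emph{Agmon function} if
$h_\theta\ge0$, and an \emph{Agmon function at infinity} if $h_\theta\ge0$ at
infinity.
\end{defi}

As in \cite{KP}, let $|\nabla f|^2(x)=\frac1{2m(x)}\sum_yb(x,y)(\nabla_{xy}f)^2$.

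\begin{lemma}\label{l:basic}
\begin{itemize}
\item[(a)] If $h_\theta\ge W$ and $|\nabla_{xy}\vt|\le|\nabla_{xy}\theta|$ for
all $x\sim y$, then $h_\vt\ge W$. In particular, $h\ge W$.
\item[(b)] If the graph is locally finite, $K$ is finite and $h_\theta\ge W$ on
$C_c(X\setminus K)$, then $h_\theta\ge W$ at infinity.
\item[(c)] If $g=e^{2\theta}$ satisfies $|\nabla g^{1/2}|^2\le\gamma gw$, then
$h_\theta\ge h-\gamma w$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $h_\vt(\ph)\ge h_\vt(|\ph|)\ge h_\theta(|\ph|)\ge W(\ph)$.

(b) The difference $(h_\theta-W)(\ph)-(h_\theta-W)(1_{X\setminus K}\ph)$ is a
quadratic form in the finitely many values of $\ph$ on $K$ and its neighbors.

(c) With $\psi=e^\theta$ we have
$\cosh\nabla_{xy}\theta-1=(\nabla_{xy}\psi)^2/(2\psi(x)\psi(y))$. Hence, by
Young's inequality and symmetry,
\[
h(\ph)-h_\theta(\ph)
=\frac12\sum_{x,y}b(x,y)(\nabla_{xy}\psi)^2\frac{\ph(x)\ph(y)}{\psi(x)\psi(y)}
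\le\sum_X\frac{|\nabla\psi|^2}{g}\ph^2m .\qedhere
\]
\end{proof}

\subsection{The supersolution construction and a Caccioppoli type identity}
The next lemma is the supersolution construction of \cite{DFP,KPP18}, written for
twisted forms.

\begin{lemma}\label{l:super}
Let $U,V\in\cF$ be non-negative on $X$ and strictly positive on $\Omega$. If
$e^{2\theta}=U/V$ on $\Omega$, then
\[
h_\theta\ge\frac12\Big(\frac{\cH U}U+\frac{\cH V}V\Big)\qquad\text{on }C_c(\Omega).
\]
\end{lemma}
\begin{proof}
Write $\ph=\xi\sqrt{UV}$ with $\xi\in C_c(\Omega)$ and let
$k(x,y)=\frac12b(x,y)(U(x)V(y)+U(y)V(x))$. Then
\[
\sum_{x,y}b(x,y)\cosh(\nabla_{xy}\theta)\ph(x)\ph(y)
=\sum_{x,y}k(x,y)\xi(x)\xi(y)\le\sum_x\xi(x)^2\sum_yk(x,y).
\]
The right hand side equals
$\sum_\Omega\big(\kappa-\frac12(\cH U/U+\cH V/V)\big)\ph^2m$.
\end{proof}

\begin{lemma}\label{l:cacc}
For $v\in\cF$, $\eta\in C_c(X)$ and $\vt:X\to\R$,
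\[
h_\vt(\eta e^{-\vt}v)=\langle\cH v,\eta^2e^{-2\vt}v\rangle
+\frac12\sum_{x,y}b(x,y)v(x)v(y)\,\nabla_{xy}\eta\,\nabla_{xy}(\eta e^{-2\vt}).
\]
\end{lemma}
\begin{proof}
All sums converge absolutely, as $\eta\in C_c(X)$ and $v\in\cF$. In the
difference of the first two terms, the contributions of $\kappa$ cancel. After
symmetrization, the coefficient of $\frac12b(x,y)v(x)v(y)$ in this difference is
\[
\eta(x)^2e^{-2\vt(x)}+\eta(y)^2e^{-2\vt(y)}
-\eta(x)\eta(y)\big(e^{-2\vt(x)}+e^{-2\vt(y)}\big),
\]
which equals $\nabla_{xy}\eta\,\nabla_{xy}(\eta e^{-2\vt})$.
\end{proof}

\subsection{The Green operator}
This material is standard, cf.\ \cite{KPP20}, and we include the short proofs.
Let $h$ be subcritical. Then $h$ is positive definite on $C_c(X)$. Indeed, if
$h(\ph)=0$, then $h(|\ph|)=0$ and so $\cH|\ph|=0$ by the Cauchy--Schwarz
inequality. For $\ph\ne0$, this fails at a vertex outside of the support which
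has a neighbor in the support.

So, for finite $\La\subseteq X$ and any $f$, there is a unique
$G_\La f\in C_c(\La)$ with $\cH G_\La f=f$ on $\La$, and $G_\La$ is symmetric.
Limits $\La\nearrow X$ are taken along an increasing sequence of finite connected
sets which exhausts $X$. Quotients of non-negative functions are read with
$0/0=0$ and $t/0=\infty$ for $t>0$.

\begin{pro}\label{p:green}
Let $h$ be subcritical and $0\le f\ne0$.
\begin{itemize}
\item[(a)] $G_\La f$ is non-negative and increasing in $\La$. It is strictly
positive on $\La$ if $\La$ is connected and meets $\supp f$.
\item[(b)] The limit $Gf=\lim_{\La\nearrow X}G_\La f$ is either identically
$\infty$, or it is a strictly positive function in $\cF$ with $\cH Gf=f$. The
latter holds for $f\in C_c(X)$.
\item[(c)] For every Hardy weight $w$, we have
$\|f\|_*^2:=\langle Gf,f\rangle\le\sum_Xf^2w^{-1}m$.
\end{itemize}
\end{pro}
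\begin{proof}
If $\ph\in C_c(\La)$ and $\cH\ph\ge0$ on $\La$, then
$0\le h(\ph,\ph_-)\le-h(\ph_-)$, so $\ph\ge0$. Apply this to $G_\La f$ and to
$1_\La G_{\La'}f-G_\La f$ for $\La\subseteq\La'$. Next, we have $\kappa>0$ and
\[
\kappa(x)G_\La f(x)=f(x)+\frac1{m(x)}\sum_yb(x,y)G_\La f(y),\qquad x\in\La .
\]
By monotone convergence, the same identity holds for $Gf$ on $X$. It shows that
vanishing and finiteness pass from a vertex to its neighbors. This proves (a) and
the alternative in (b). Statement (c) follows from
$w(G_\La f)\le h(G_\La f)=\langle G_\La f,f\rangle$ and the Cauchy--Schwarz
inequality. If $w(o)>0$, then (c) shows that $G1_o$ is finite. By symmetry,
$G1_x(o)<\infty$ for all $x$, which completes (b).
\end{proof}

The Green function is $G(x,y)=G1_y(x)/m(y)$. It is symmetric, and (c) gives
$G(x,x)\le1/(w(x)m(x))$. We also need the sweeping of a charge onto a finite set.

\begin{lemma}\label{l:sweep}
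Let $h$ be subcritical and let $A\ne\emptyset$ be finite. There is a linear map
$C_c(X\setminus A)\to C_c(A)$, $g\mapsto g^A$, such that for $0\le g\ne0$ we have
$0\le g^A\ne0$ and $Gg^A\le Gg$, with equality on $A$.
\end{lemma}
\begin{proof}
It suffices to define $g^A$ for $g=1_y$, $y\notin A$. For
$\La\supseteq A\cup\{y\}$, let $v_\La=G_{\La\setminus A}1_y$ and
$k_\La=1_Am^{-1}\sum_zb(\cdot,z)v_\La(z)$. Then $\cH v_\La=1_y-k_\La$ on $\La$,
so $v_\La=G_\La1_y-G_\La k_\La$. The functions $v_\La$ increase and are bounded
by $G1_y\in\cF$. Hence $k_\La$ converges to some $0\le k\in C_c(A)$, and
$G1_y-Gk=\lim v_\La$ is non-negative and vanishes on $A$. In particular
$k\neq0$, and we put $g^A=k$.
\end{proof}

\section{Tempered functions}\label{s:temp}

\subsection{Definition and criteria}
For $u\in\cF$, $\eta\in C_c(X)$ and $\vt:X\to\R$, let
\[
E_\vt(u,\eta)=\frac12\sum_{x,y}b(x,y)|u(x)u(y)|
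\Big(\nabla_{xy}\eta\,\nabla_{xy}(\eta e^{-2\vt})\Big)_+ .
\]
The positive part makes this expression monotone in $|u|$.

\begin{defi}
A function $u\in\cF$ is \emph{$\vt$-approximable} if there are $\eta_n\in C_c(X)$
with $0\le\eta_n\le1$, $\eta_n\to1$ pointwise and $E_\vt(u,\eta_n)\to0$. It is
\emph{tempered} if it is $\vt$-approximable for some Agmon function at infinity
$\vt$.
\end{defi}

This notion does not change if $q$ is altered on a finite set. In \cite{KP}, a
function $u$ is called approximable if $\sum_Xu^2|\nabla\eta_n|^2m\to0$ for some
$\eta_n\in C_c(X)$ with $0\le\eta_n\nearrow1$.

\begin{pro}\label{p:temp}
Let $\vt$ be an Agmon function at infinity, $u\in\cF$ and
$\tilde u=e^{-\vt}|u|$. Each of the following conditions implies that $u$ is
tempered.
\begin{itemize}
\item[(a)] $u$ is approximable.
\item[(b)] $u$ is the pointwise limit of functions $\ph_n\in C_c(X)$ which form a
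Cauchy sequence for $h+p$, where $p$ is a function with $h+p\ge0$. This covers
$u\in D(h)$ and, for subcritical $h$, $u=Gf$ with $0\le f\in C_c(X)$.
\item[(c)] $u\in\ell^2(X,|\kappa|e^{-2\vt}m)$.
\item[(d)] All sets $\{\vt\le R\}$ are finite and, for some $\eps\in(0,1]$,
\[
\liminf_{R\to\infty}\sum_{(x,y)\in S_R}
b(x,y)(\cosh\nabla_{xy}\vt-1)\tilde u(x)\tilde u(y)=0,
\]
where $S_R$ consists of the pairs with $\vt(x)\wedge\vt(y)<R+\eps$ and
$\vt(x)\vee\vt(y)>R$.
\end{itemize}
\end{pro}
\begin{proof}
By Lemma~\ref{l:basic}\,(a), the function $0$ is an Agmon function at infinity as
well. Fix finite sets $B_n\nearrow X$.

(a) Young's inequality gives $E_0(u,\eta)\le\sum_Xu^2|\nabla\eta|^2m$.

(b) Replacing $p$ by $p+1_o$, we may assume that $h+p$ is subcritical.
Proposition~\ref{p:green} then provides $0<\phi\in\cF$ with $(\cH+p)\phi\ge0$. Put
\[
Q(\xi)=\frac12\sum_{x,y}b(x,y)\phi(x)\phi(y)(\nabla_{xy}\xi)^2 .
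\]
Lemma~\ref{l:cacc} with $\vt=0$ gives $Q(\ph/\phi)\le(h+p)(\ph)$ on $C_c(X)$. Let
$e_n=(u-\ph_n)/\phi$ and $v=|u|/\phi$. By Fatou's lemma $Q(e_n)\to0$, and hence
$Q(v)<\infty$.

Set $r_n=|e_n|\wedge v$. Define $\eta_n=1-r_n/v$ on $\{v>0\}$ and
$\eta_n=1_{B_n}$ on $\{v=0\}$. Then $\eta_n\in C_c(X)$, $0\le\eta_n\le1$ and
$\eta_n\to1$. Let $T_n(x,y)=v(x)v(y)(\nabla_{xy}\eta_n)^2$. If
$v(x)\ge v(y)>0$, then
\begin{align*}
T_n(x,y)&=\frac{(v(y)\nabla_{xy}r_n-r_n(y)\nabla_{xy}v)^2}{v(x)v(y)}
\le(|\nabla_{xy}r_n|+|\nabla_{xy}v|)^2\\
&\le8(\nabla_{xy}v)^2+2(\nabla_{xy}e_n)^2 .
\end{align*}
By symmetry, the last bound holds for all $x,y$. Since $T_n\to0$ pointwise,
dominated convergence yields
\[
E_0(u,\eta_n)\le\frac12\sum_{x,y}b(x,y)\phi(x)\phi(y)
\big(T_n(x,y)\wedge8(\nabla_{xy}v)^2\big)+2Q(e_n)\to0 .
\]
For $u\in D(h)$, take $p$ constant. For $u=Gf$, note that
$h(G_{\La'}f-G_\La f)=\langle G_{\La'}f,f\rangle-\langle G_\La f,f\rangle$
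for $\La\subseteq\La'$.

(c) Let $h_\vt+\chi\ge0$. Testing with $1_{B_n}\tilde u$ and letting $n\to\infty$
gives
\[
\sum_{x,y}b(x,y)\cosh(\nabla_{xy}\vt)\tilde u(x)\tilde u(y)
\le\sum_X(|\kappa|+\chi)\tilde u^2m<\infty .
\]
Therefore, by dominated convergence,
\[
E_\vt(u,1_{B_n})=\sum_{x\in B_n,\,y\notin B_n}
b(x,y)e^{\vt(y)-\vt(x)}\tilde u(x)\tilde u(y)\to0 .
\]

(d) Let $F(t)=1\wedge(1-(t-R)/\eps)_+$. For $t'=t+\delta$ with $\delta\ge0$,
\[
0\le F(t)-F(t')\le\frac{\delta\wedge1}{\eps},\qquad
0\le F(t)e^{-2t}-F(t')e^{-2t'}\le3e^{-2t}\,\frac{\delta\wedge1}{\eps}.
\]
Moreover, $e^\delta(\delta\wedge1)^2\le6(\cosh\delta-1)$, because
$\cosh\delta-1=\frac12e^\delta(1-e^{-\delta})^2$. So the product of the two
differences is at most $18\eps^{-2}e^{-t-t'}(\cosh\delta-1)$. It vanishes unless
$t<R+\eps$ and $t'>R$. Thus $E_\vt(u,F\circ\vt)$ is at most $9\eps^{-2}$ times
the sum in (d).
\end{proof}

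\subsection{Domination by Green potentials}

\begin{thm}[Comparison principle]\label{t:comp}
Let $h$ be subcritical. If $u$ is tempered and $\cH|u|\le f$ for some $f\ge0$,
then $|u|\le Gf$.
\end{thm}
\begin{proof}
We may assume that $Gf$ is finite. By \eqref{e:kato}, the function
$z=(|u|-Gf)_+$ satisfies $\cH z\le0$. Choose $\vt$, $\chi$ and $\eta_n$ with
$h_\vt+\chi\ge0$ and $E_\vt(u,\eta_n)\to0$. Let $L\supseteq\supp\chi$ be finite
and non-empty, and put
\[
p=G1_L,\qquad t=\max_L\frac zp,\qquad v=(z-tp)_+ .
\]
Then $\cH v\le0$, $v\le|u|$ and $v=0$ on $L$. For $\ph_n=\eta_ne^{-\vt}v$,
Lemma~\ref{l:cacc} gives
\[
0\le(h_\vt+\chi)(\ph_n)=h_\vt(\ph_n)\le E_\vt(u,\eta_n)\to0 .
\]
Let $v(x)=0$. The Cauchy--Schwarz inequality for the symmetric bilinear form of
$h_\vt+\chi$ shows
\[
\sum_yb(x,y)\cosh(\nabla_{xy}\vt)\ph_n(y)=-(h_\vt+\chi)(\ph_n,1_x)\to0 .
\]
Hence $v$ vanishes at all neighbors of $x$, and $v=0$ by connectedness. So
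$z\le tp$, with equality at some $o\in L$. It follows that
$0\ge\cH z(o)\ge t\cH p(o)=t$. Therefore $t=0$ and $z=0$.
\end{proof}

\begin{defi}
An \emph{exterior solution} is a function $u\in\cF$ with $\cH|u|\le0$ outside of
a finite set.
\end{defi}

By \eqref{e:kato}, this includes solutions and non-negative subsolutions outside
of a finite set. For subcritical $h$, Theorem~\ref{t:comp} and the proof of
Proposition~\ref{p:temp}\,(b) show that an exterior solution is tempered if and
only if $|u|\le Gf$ for some $0\le f\in C_c(X)$.

\section{Rellich inequalities and Agmon estimates}\label{s:main}

\begin{thm}[Rellich inequality and its converse]\label{t:rellich}
Let $h$ be subcritical and $\mu,\nu\ge0$. Assume that there is $\theta$ with
\begin{equation}\label{e:R}
h_\theta\ge\tfrac12\big(\mu e^{2\theta}+\nu e^{-2\theta}\big).
\end{equation}
Then, for all tempered $u$ and all $f\ge0$ with $\cH|u|\le f$,
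\begin{equation}\label{e:rellich}
\sum_Xu^2\nu m\le\sum_Xf^2\mu^{-1}m .
\end{equation}
Conversely, if $\mu,\nu>0$ and \eqref{e:rellich} holds for $u=Gf$ and all
$0\le f\in C_c(X)$, then \eqref{e:R} holds for some $\theta$.
\end{thm}
\begin{proof}
For $v=G_\La f$ we have $h_\theta(e^\theta v)=\langle f,e^{2\theta}v\rangle$.
So, by \eqref{e:R} and Young's inequality,
\[
\sum_X(\mu e^{4\theta}+\nu)v^2m\le2\langle f,e^{2\theta}v\rangle
\le\sum_X(f^2\mu^{-1}+\mu e^{4\theta}v^2)m .
\]
Cancel the common term, let $\La\nearrow X$ and use Theorem~\ref{t:comp}.

For the converse, let $\La$ be finite and connected. The map
$U\mapsto G_\La(\nu G_\La(\mu U))$ on $C_c(\La)$ has strictly positive entries.
By the Perron--Frobenius theorem, there are $s>0$ and $U,V\in C_c(\La)$, strictly
positive on $\La$, with
\[
G_\La(\mu U)=sV,\qquad G_\La(\nu V)=sU .
\]
The symmetry of $G_\La$ gives $\sum_X\nu V^2m=\sum_X\mu U^2m$. Hence
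\eqref{e:rellich} with $f=\mu U$ shows $s\le1$. So $\cH V\ge\mu U$ and
$\cH U\ge\nu V$ on $\La$. By Lemma~\ref{l:super}, the function
$\theta_\La=\frac12\log(U/V)$ satisfies \eqref{e:R} on $C_c(\La)$.

Testing with $1_x$ gives $\mu e^{2\theta_\La}+\nu e^{-2\theta_\La}\le2\kappa$ on
$\La$, so $\theta_\La(x)$ is bounded for each $x$. A subsequence converges
pointwise as $\La\nearrow X$. The limit satisfies \eqref{e:R}, since each test
function involves only finitely many values of $\theta$.
\end{proof}

\begin{rem}
If $h_\theta\ge W\ge0$, then $\mu=We^{-2\theta}$ and $\nu=We^{2\theta}$ give
\begin{equation}\label{e:W}
\sum_Xu^2e^{2\theta}Wm\le\sum_Xf^2e^{2\theta}W^{-1}m .
\end{equation}
By Lemma~\ref{l:basic}\,(c), a Hardy inequality $h\ge w$ together with
\eqref{e:eik} allows for $W=(1-\gamma)w$. This is \cite[Theorem~3.1]{KP}, now
without boundedness of $g$ and without the form bound on $q_-$ required there for
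$u\in D(H)$. The proof of the converse follows the converse to Schur's test. A
related statement for finite positive linear systems is in \cite{TL}.
\end{rem}

At the endpoint $W=0$, inequality \eqref{e:W} is empty. The following lemma takes
its place.

\begin{lemma}\label{l:angle}
Let $h$ be subcritical, let $\theta$ be an Agmon function and $R\ge0$. If
$f,g\ge0$ have finite norms $\|\cdot\|_*$ and are supported in $\{\theta\le0\}$
and $\{\theta\ge R\}$, respectively, then
\[
\langle Gf,g\rangle\le\frac{\|f\|_*\|g\|_*}{\cosh R}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{l:basic}\,(a), we may replace $\theta$ by $0\vee\theta\wedge R$.
For $t\in\R$, let $F=f-tg$ and $\ph=e^\theta G_\La(e^{-\theta}F)$. Since
$e^{\pm\theta}F=f-te^{\pm R}g$, we get
\begin{align*}
0\le h_\theta(\ph)&=\langle e^\theta F,G_\La(e^{-\theta}F)\rangle\\
&=\langle G_\La f,f\rangle-2t\cosh(R)\langle G_\La f,g\rangle
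+t^2\langle G_\La g,g\rangle .
\end{align*}
So the discriminant of this polynomial is not positive. Now let $\La\nearrow X$.
\end{proof}

\begin{thm}[Endpoint estimate]\label{t:end}
Let $h$ be subcritical and let $\theta$ be an Agmon function. Let $f\ge0$ be
supported in $\{\theta\le0\}$ and let $u$ be tempered with $\cH|u|\le f$. Then,
for every Hardy weight $w$, all $R\ge0$ and all $x\in X$,
\[
\sum_{\{\theta\ge R\}}u^2wm\le\frac{\|f\|_*^2}{\cosh^2R},\qquad\qquad
u(x)^2\le\frac{G(x,x)\|f\|_*^2}{\cosh^2\theta_+(x)} .
\]
\end{thm}
\begin{proof}
Assume $\|f\|_*<\infty$. Put $g=1_{\{\theta\ge R\}}wG_\La f$ and
$S=\langle G_\La f,g\rangle$. Then $\|g\|_*^2\le S$ by
Proposition~\ref{p:green}\,(c). Lemma~\ref{l:angle} gives
$S\le\|f\|_*S^{1/2}/\cosh R$. Letting $\La\nearrow X$ and using
Theorem~\ref{t:comp} proves the first estimate. For the second, apply
Lemma~\ref{l:angle} to $\theta_+$ with $g=1_x/m(x)$ and $R=\theta_+(x)$.
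\end{proof}

Note that $w$ and $\theta$ need not be related. We come to the main theorem.

\begin{thm}[Agmon estimate and its converse]\label{t:main}
Let $h\ge0$ at infinity.
\begin{itemize}
\item[(a)] Let $\theta$ be an Agmon function at infinity and let $w\ge0$ satisfy
$h\ge w$ at infinity. For every tempered exterior solution $u$ there is $C$ with
\begin{equation}\label{e:tail}
\sum_{\{\theta\ge R\}}u^2wm\le Ce^{-2R},\qquad R\ge0 .
\end{equation}
Moreover, $u\in\ell^2(X,e^{2\theta}(1+|\theta|)^{-1-\eps}wm)$ for all $\eps>0$.
\item[(b)] Let $\nu\ge0$ and $o\in X$, and let $G$ be the Green operator of a
subcritical form $h+\chi$ with $0\le\chi\in C_c(X)$. The following are
equivalent.
\begin{itemize}
\item[(i)] Every tempered exterior solution is in $\ell^2(X,\nu m)$.
\item[(ii)] $G1_o\in\ell^2(X,\nu m)$.
\item[(iii)] There is $\theta$ with $h_\theta\ge\nu e^{-2\theta}$ at infinity.
\end{itemize}
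\end{itemize}
\end{thm}
\begin{proof}
(a) Choose $0\le\chi\in C_c(X)$ so large that $h_\theta+\chi\ge1_o$ for some
$o\in X$ and $h+\chi\ge w$. Then $h+\chi$ is subcritical, and
$(\cH+\chi)|u|\le f$ for some $0\le f\in C_c(X)$. Let $R_0\ge0$ be an upper bound
for $\theta$ on $\supp f$. Theorem~\ref{t:end} for $h+\chi$ and $\theta-R_0$
gives \eqref{e:tail} for $R\ge R_0$. The same theorem for the Agmon function $0$
gives $u\in\ell^2(X,wm)$, which covers the remaining $R$. Summation over the sets
$\{k\le\theta<k+1\}$ yields the last claim.

(b) (i)$\Rightarrow$(ii): The function $G1_o$ is an exterior solution, and it is
tempered by Proposition~\ref{p:temp}\,(b).

(ii)$\Rightarrow$(iii): Let $V=G1_o$ and $U=G(2\nu V+1_o)$. By symmetry,
$U(o)m(o)=\langle2\nu V+1_o,V\rangle<\infty$. So $U$ is a strictly positive
function in $\cF$. With $e^{2\theta}=U/V$, Lemma~\ref{l:super} for $h+\chi$ gives
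\[
h_\theta+\chi\ge\frac{(\cH+\chi)U}{2U}\ge\frac{\nu V}U=\nu e^{-2\theta}.
\]

(iii)$\Rightarrow$(i): Let $h_\theta+\chi'\ge\nu e^{-2\theta}$ with
$\chi'\in C_c(X)$, and let $u$ be a tempered exterior solution. Choose a finite
non-empty $L\supseteq\supp\chi'$ outside of which $\cH|u|\le0$. Apply
\eqref{e:W} to the form $h+\chi'+1_L$ with $W=\nu e^{-2\theta}+1_L$ and
$f=((\cH+\chi'+1_L)|u|)_+$. The right hand side is finite, since $f$ is supported
in $L$.
\end{proof}

\begin{rem}
In \cite[Theorem~3.2]{KP}, the graph is locally finite, $h\ge w_N$ on
$C_c(X\setminus K)$, and \eqref{e:eik} is assumed for pairs $(g_N,w_N)$ with
$g_N\nearrow g$. Unless $g=0$, connectedness forces $g_N>0$ for large $N$. Let
$g=e^{2\theta}$ and $w=\liminf w_N$. Lemma~\ref{l:basic}\,(c), the limit
$N\to\infty$ and Lemma~\ref{l:basic}\,(b) give $h_\theta\ge(1-\gamma)w$ at
infinity. So that theorem is a special case of (iii)$\Rightarrow$(i), and its
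version with $f\in\ell^2(X,gw^{-1}m)$ follows from \eqref{e:W} in the same way.
For $\gamma=1$, part (a) still gives
\[
\sup_{t\ge1}\ t\sum_{\{g\ge t\}}u^2wm<\infty .
\]
\end{rem}

Next we show that Lemma~\ref{l:angle} is optimal on every graph and for every
pair of sets. For subcritical $h$ and disjoint non-empty $A,B\subseteq X$, let
\[
c(A,B)=\sup\frac{\langle Gf,g\rangle}{\|f\|_*\|g\|_*}\in(0,1],
\]
where the supremum is over non-trivial $0\le f\in C_c(A)$ and $0\le g\in C_c(B)$.

\begin{thm}[Exactness]\label{t:exact}
Let $h$ be subcritical and let $A,B$ be disjoint and non-empty. The largest
$R\ge0$ for which some Agmon function satisfies $\theta\le0$ on $A$ and
$\theta\ge R$ on $B$ exists and equals $\arcosh(1/c(A,B))$. In particular,
\begin{equation}\label{e:delta}
\max_{\theta\,:\,h_\theta\ge0}\big(\theta(y)-\theta(x)\big)
=\arcosh\frac{\sqrt{G(x,x)G(y,y)}}{G(x,y)},\qquad x,y\in X .
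\end{equation}
\end{thm}
\begin{proof}
Let $D_0=\arcosh(1/c(A,B))$. Lemma~\ref{l:angle} shows $R\le D_0$. We construct
an Agmon function which is $0$ on $A$ and $D_0$ on $B$.

First let $A$ and $B$ be finite. By Lemma~\ref{l:sweep}, the map
$f\mapsto(f^B)^A$ on $C_c(A)$ is positivity preserving and annihilates no
non-trivial $f\ge0$. By the Perron--Frobenius theorem, there are $0\le f\ne0$ and
$c>0$ with $(f^B)^A=c^2f$. Put $g=f^B/c$, so that $g^A=cf$. For $p=Gf$ and
$r=Gg$, Lemma~\ref{l:sweep} gives
\[
cp\le r\ \text{ with equality on }A,\qquad cr\le p\ \text{ with equality on }B .
\]
Hence $c\le1$. If $c=1$, then $p=r$ and $f=g$, which is impossible. Furthermore,
$\langle Gf,g\rangle=c\|f\|_*^2=c\|g\|_*^2$, so $c\le c(A,B)$. Thus
$D=\arcosh(1/c)$ satisfies $D>0$ and $D\ge D_0$.

Let $\tau=e^{-D}$. Then $c=2\tau/(1+\tau^2)$, which gives $\tau<c$ and
$c-\tau=\tau(1-\tau c)$. Therefore, the functions
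\[
U=r-\tau p,\qquad V=p-\tau r
\]
are strictly positive, with $U=\tau V$ on $A$ and $V=\tau U$ on $B$. Since
$\cH U=g-\tau f$ and $\cH V=f-\tau g$, we find
\[
\frac{\cH U}U+\frac{\cH V}V=0
\]
on $A$, on $B$, and trivially elsewhere. By Lemma~\ref{l:super},
$\theta=\frac12\log(U/V)+\frac D2$ is an Agmon function. It is $0$ on $A$ and $D$
on $B$. By Lemma~\ref{l:basic}\,(a), $0\vee\theta\wedge D_0$ has the required
properties.

In general, exhaust $A$ and $B$ by finite sets $A_n$ and $B_n$. As
$c(A_n,B_n)\le c(A,B)$, there are Agmon functions $\theta_n:X\to[0,D_0]$ which
are $0$ on $A_n$ and $D_0$ on $B_n$. The pointwise limit of a subsequence is the
desired function.
\end{proof}

\begin{rem}
Let $x\ne y$ and let $\theta$ be a maximizer in \eqref{e:delta} with
$\theta(x)=0$. Take $f=1_x$, $u=Gf$, $R=\theta(y)$ and the Hardy weight
$w=1_y/(G(y,y)m(y))$. Then both estimates of Theorem~\ref{t:end} are equalities,
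the second one at $y$. Formula \eqref{e:delta} also shows that its right hand
side is a metric on $X$, namely the largest Agmon metric. It is a relative of the
Green metric of \cite{BB}, with $\arcosh$ in place of the logarithm.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{t:intro2}]
Take $m=1$ and the potential $q-\lambda$. The function $G_\La1_y$ is the
orthogonal projection of $(H-\lambda)^{-1}1_y$ onto $C_c(\La)$ with respect to
the form. So the resolvent kernel is the Green function. Now (a) follows from
Theorem~\ref{t:main}\,(b) and Lemma~\ref{l:basic}\,(b), and (b) is
\eqref{e:delta}.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{Agmon metrics}
Let $w\ge0$ and $h\ge w$ on $C_c(\Omega)$. Then $\kappa\ge w$ on $\Omega$, with
strict inequality at each vertex that has a neighbor in $\Omega$. Let $d$ be an
\emph{intrinsic metric}, that is, a pseudo-metric with
$\sum_yb(x,y)d(x,y)^2\le m(x)$ for all $x$. For $x\sim y$ in $\Omega$, define
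\begin{align*}
\ell(x,y)&=\arcosh\sqrt{\frac{\kappa(x)\kappa(y)}{(\kappa-w)(x)(\kappa-w)(y)}}\,,\\
\sigma(x,y)&=\arcosh\Big(1+d(x,y)^2\sqrt{w(x)w(y)}\Big).
\end{align*}

\begin{lemma}\label{l:lengths}
Assume that $|\nabla_{xy}\theta|\le\ell(x,y)$ for all $x\sim y$ in $\Omega$, or
that $|\nabla_{xy}\theta|\le\sigma(x,y)$ for all $x\sim y$ in $\Omega$. Then
$h_\theta\ge0$ on $C_c(\Omega)$. In the second case, all $\ph\ge0$ supported in
$\Omega$ satisfy
\begin{equation}\label{e:sigma}
\sum_{x,y}b(x,y)(\cosh\nabla_{xy}\theta-1)\ph(x)\ph(y)\le\sum_X\ph^2wm .
\end{equation}
\end{lemma}
\begin{proof}
It suffices to consider $\ph\ge0$. In the first case, let
$a=(\kappa/(\kappa-w))^{1/2}$ where $\kappa>w$ and $a=1$ elsewhere on $\Omega$.
The Hardy inequality applied to $a\ph$ gives
\[
\sum_{x,y}b(x,y)\cosh(\nabla_{xy}\theta)\ph(x)\ph(y)
\le\sum_{x,y}b(x,y)(a\ph)(x)(a\ph)(y)\le\sum_X(\kappa-w)a^2\ph^2m ,
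\]
and $(\kappa-w)a^2\le\kappa$. In the second case, Young's inequality bounds the
left hand side of \eqref{e:sigma} by $\sum_xw(x)\ph(x)^2\sum_yb(x,y)d(x,y)^2$.
This proves \eqref{e:sigma} and thus $h_\theta(\ph)\ge(h-w)(\ph)\ge0$.
\end{proof}

\begin{thm}\label{t:ell}
Let the graph be locally finite, let $K\ne\emptyset$ be finite and let
$h\ge w\ge0$ on $C_c(X\setminus K)$. Let $\rho$ be the path distance to $K$, where
edges in $X\setminus K$ have length $\ell$ and all other edges have length zero.
Then every tempered exterior solution satisfies \eqref{e:tail} with
$\theta=\rho$. Every function in $\ell^2(X,|\kappa|e^{-2\rho}m)$ is tempered.
\end{thm}
\begin{proof}
By Lemma~\ref{l:lengths} and Lemma~\ref{l:basic}\,(b), both $h_\rho\ge0$ and
$h\ge w$ hold at infinity. Apply Theorem~\ref{t:main}\,(a) and
Proposition~\ref{p:temp}\,(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:intro1}]
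Use Theorem~\ref{t:ell} with $m=1$ and the potential $q-\lambda$. Functions in
the form domain are tempered by Proposition~\ref{p:temp}\,(b).
\end{proof}

\begin{thm}\label{t:sigma}
Let $w\ge0$ and $h\ge w$ at infinity, and let
$|\nabla_{xy}\theta|\le\sigma(x,y)$ for all $x\sim y$. Then every tempered
exterior solution satisfies \eqref{e:tail}. If all sets $\{\theta\le R\}$ are
finite, then $u\in\cF$ is tempered in each of the following cases.
\begin{itemize}
\item[(a)] $u\in\ell^2(X,e^{-2\theta}wm)$.
\item[(b)] $s=\sup_{x\sim y}|\nabla_{xy}\theta|<\infty$ and, for some $\eps>0$,
\[
\liminf_{R\to\infty}e^{-2R}\sum_{\{R-s\le\theta\le R+s+\eps\}}u^2wm=0 .
\]
\end{itemize}
\end{thm}
\begin{proof}
Lemma~\ref{l:lengths} for $h+\chi$ and $\Omega=X$ shows that $\theta$ is an Agmon
function at infinity. So Theorem~\ref{t:main}\,(a) applies. We check
Proposition~\ref{p:temp}\,(d) with $\vt=\theta$. In case (a), the sum over all
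pairs is finite by \eqref{e:sigma}, and each pair leaves $S_R$ as $R\to\infty$.
In case (b), we may assume $\eps\le1$ and apply \eqref{e:sigma} to the
restriction of $e^{-\theta}|u|$ to $\{R-s\le\theta\le R+s+\eps\}$.
\end{proof}

The Agmon metric $\rho_{d,w}$ of \cite{KP} is the path metric with the edge
lengths $1\wedge d(x,y)(w(x)\wedge w(y))^{1/2}$. The function
$t\mapsto\arcosh(1+t^2)=2\arsinh(t/\sqrt2)$ is increasing and concave on
$[0,\infty)$. So Theorem~\ref{t:sigma} applies to
$\theta=\arcosh(2)\,\rho_{d,w}(o,\cdot)$ and gives
\[
u\in\ell^2(X,e^{r\rho_{d,w}(o,\cdot)}wm)\qquad
\text{for all }r<2\arcosh2=2.63\ldots
\]
The admissible exponents are below $1.63$ in \cite[Theorem~4.1]{KP} and below
$1.41$ in \cite[Theorem~2]{KP}. The next example shows that $2\arcosh2$ is
optimal.

\begin{eg}\label{ex:Z}
Consider $\Z$ with standard weights, $m=1$, $d(x,y)=|x-y|/\sqrt2$ and a constant
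potential $q=w=a>0$. Then $\ell=\sigma=k:=\arcosh(1+a/2)$, and
$u_\pm=e^{\pm k|\cdot|}$ are solutions outside of $0$. Let $\theta=k|\cdot|$. For
$u_-$, both sides of \eqref{e:tail} are comparable and
$u_-\notin\ell^2(\Z,e^{2\theta}w)$. For $u_+$, the expression in
Theorem~\ref{t:sigma}\,(b) is bounded, so boundedness does not suffice there. For
$a=2$, we have $\rho_{d,w}(0,\cdot)=|\cdot|$ and $k=\arcosh2$.
\end{eg}

\begin{eg}\label{ex:growing}
On $\Z$ with standard weights and $m=1$, let $q\ge0$ satisfy
$\sum_n(1+q(n))^{-2}<\infty$. Let $u>0$ be the ground state of $\Delta+q$ with
eigenvalue $\lambda$. Choose $N$ such that $w=q-\lambda\ge1$ outside of
$K=[-N,N]$, and write $\kappa_n=2+w(n)$. Since $\arcosh t\ge\log(2t)-t^{-2}$ for
$t\ge1$,
\[
\ell(n,n+1)\ge\tfrac12\log(\kappa_n\kappa_{n+1})-\frac4{\kappa_n\kappa_{n+1}},
\qquad n>N,
\]
and the last term is summable. So Theorem~\ref{t:intro1} gives
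$u(n)\le C\prod_{k=N+1}^n\kappa_k^{-1}$. The eigenvalue equation implies
$\kappa_nu(n)\ge u(n-1)$, which yields a lower bound of the same order.
\end{eg}

\begin{rem}
For a combinatorial graph and $w=q-\lambda>0$, the distance of \cite{St} assigns
the cost $\log(1+w/\deg)$ to a vertex. As $\arcosh t>\log t$ for $t>1$, the
length $\ell(x,y)$ exceeds the mean of the costs of $x$ and $y$. For small
constant $w/\deg=t$, it is about $\sqrt{2t}$ rather than $t$.

The geometric mean in $\sigma$ appears already in \cite{FMT}. For $m=1$ and at
most $N\ge2$ neighbors, the exponents there are at most $\sqrt{2/N}\log(1+t)$ per
edge, where $t^2=\sqrt{w(x)w(y)}/b(x,y)$. Lemma~\ref{l:lengths} uses $d$ only
through the bound $\sum_yb(x,y)d(x,y)^2\le m(x)$, so we may take $d^2=1/(Nb)$ on
the edges. This gives the larger length $\arcosh(1+t^2/N)$.

These comparisons concern the exponents only. We do not claim the explicit
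prefactors which \cite{FMT,St} obtain on finite graphs. Also, $\ell$ and $\sigma$
need not attain the maximum in \eqref{e:delta} on a given graph.
\end{rem}

\subsection{Below the essential spectrum}

\begin{thm}\label{t:ess}
Let $h$ be bounded from below and let $d$ be an intrinsic metric. Let $a>0$ be
such that $h-\lambda\ge a$ at infinity. This holds whenever
$\lambda+a<\inf\sigma_{\mathrm{ess}}(H)$. Then every tempered exterior solution
for $\cH-\lambda$, and in particular every eigenfunction of $H$ to $\lambda$,
satisfies
\[
\sum_{\{d(o,\cdot)\ge R\}}u^2m\le\frac C{(1+aR^2)^2},\qquad R\ge0 .
\]
If $d(x,y)\le s$ for all $x\sim y$ and some $s>0$, then
\[
\sum_{\{d(o,\cdot)\ge R\}}u^2m\le Ce^{-2rR},\qquad r=\frac1s\arcosh(1+as^2).
\]
\end{thm}
\begin{proof}
Let $\lambda+a<\lambda'<\inf\sigma_{\mathrm{ess}}(H)$. The spectral projection
$P$ of $H$ onto $(-\infty,\lambda')$ has finite rank, and
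$h(\ph)\ge\lambda'\|\ph\|^2-M\|P\ph\|^2$ for some $M\ge0$. For finite $K$,
\[
\|P\ph\|^2\le2\|1_K\ph\|^2+2\|P1_{X\setminus K}\|^2\|\ph\|^2 .
\]
As $P$ is compact, $\|P1_{X\setminus K}\|\to0$ for $K\nearrow X$. Hence
$h-\lambda\ge a$ at infinity.

For $w=a$, we have $\sigma=\Phi\circ d$ with $\Phi(t)=\arcosh(1+at^2)$. This
function is increasing and concave with $\Phi(0)=0$. So it is subadditive, and
$\Phi(t)\ge rt$ on $[0,s]$. Apply Theorem~\ref{t:sigma} to
$\theta=\Phi(d(o,\cdot))$ and to $\theta=rd(o,\cdot)$.
\end{proof}

The rate $r$ is optimal by Example~\ref{ex:Z}. For general intrinsic metrics, Hua
and Lu \cite{HL} obtain $\frac1s\log(1+s\sqrt{2a})$ on locally finite graphs with
finite balls. This is strictly smaller than $r$, and the ratio tends to $1/2$ as
$a\to\infty$. Their sharp rate for the normalized Laplacian is the length $\ell$
for constant $\kappa$ and $w$.

\subsection{Cheeger inequalities and discrete spectrum}
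Let $q=0$ and $\deg=\kappa m$. For finite $K$, let $\alpha_K$ be the infimum of
$\sum_{x\in A,\,y\notin A}b(x,y)/\sum_A\deg$ over finite non-empty
$A\subseteq X\setminus K$, and put $\alpha_\infty=\sup_K\alpha_K$. We use the
Cheeger inequality
\[
h\ge\Big(1-\sqrt{1-\alpha_K^2}\Big)\kappa\qquad\text{on }C_c(X\setminus K),
\]
see \cite[Proposition~14 and proof of Proposition~15]{KL}. By $|x|$ we denote the
combinatorial distance from a fixed vertex.

\begin{thm}
Let the graph be locally finite with $q=0$, $\alpha_\infty>0$ and
$\kappa(x)\to\infty$ as $x\to\infty$. For $\lambda\in\R$, every tempered exterior
solution for $\cH-\lambda$ satisfies
\[
u\in\ell^2(X,e^{r|\cdot|}\deg)\qquad\text{for all }\
0<r<\log\frac{1+\alpha_\infty}{1-\alpha_\infty}\in(0,\infty].
\]
\end{thm}
\begin{proof}
Let $\theta=r|\cdot|/2$. Since $\tanh(r/2)<\alpha_\infty$, there is a finite $K$
with $\beta=\cosh(r/2)(1-\alpha_K^2)^{1/2}<1$. The Cheeger inequality, applied to
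$|\ph|$, gives $h_\theta\ge(1-\beta)\kappa$ on $C_c(X\setminus K)$. Enlarging
$K$, we get $h_\theta-\lambda\ge\frac12(1-\beta)\kappa$ there. Now use
Lemma~\ref{l:basic}\,(b) and Theorem~\ref{t:main}\,(b).
\end{proof}

In \cite[Theorem~4.6]{KP}, the corresponding exponent stays below $1.63$ for all
$\alpha_\infty$. The range above is optimal. Indeed, take $X=\N_0$, $m=1$ and
$b(n,n+1)=B^n$ with $B>1$. Then $\alpha_\infty=(B-1)/(B+1)$, and $u(n)=B^{-n}$ is
approximable and harmonic outside of $0$. It lies in $\ell^2(X,e^{r|\cdot|}\deg)$
exactly for $r<\log B$.

\end{document}
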